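\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\H}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lt}{\mathscr{L}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\halfdelta}{{\textstyle\frac{\delta}{2}}}

\begin{document}

\title[A short proof of Naud's density bound]{A short proof of Naud's density bound for resonances of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naud proved that the resonances of a convex co-compact hyperbolic surface in $\{\Re(s)\geq\sigma\}$ are fewer, by a power of the height, than the fractal Weyl bound allows, as soon as $\sigma>\halfdelta$. We prove this by rewriting a transfer operator as a block matrix and counting the entries. The same count gives the fractal Weyl bound at $\sigma=\halfdelta$, and Dyatlov's exponent to the right of it.
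\end{abstract}

\section{Introduction and results}

\noindent
On a hyperbolic surface of infinite area, the decay of waves and the growth of orbits are governed by resonances. This paper is about how many of them can lie far to the right in the complex plane. Let $X=\Gamma\backslash\H$, where $\Gamma$ is a non-elementary convex co-compact group of infinite co-area, and let $\delta\in(0,1)$ be the Hausdorff dimension of its limit set. The resolvent
$$(\Delta_X-s(1-s))^{-1}:C_0^\infty(X)\rightarrow C^\infty(X)$$
continues meromorphically from $\{\Re(s)>1\}$ to $\C$, and its poles are the {\it resonances}. They form a discrete subset $\mathcal R_X$ of $\{\Re(s)\leq\delta\}$, and we always count them with multiplicity. See \cite{Borthwick} for this background. Set
\begin{align*}
N(\sigma,T)&:=\#\{s\in\mathcal R_X\ :\ \Re(s)\geq\sigma,\ 0\leq\Im(s)\leq T\},\\
M(\sigma,T)&:=\#\{s\in\mathcal R_X\ :\ \Re(s)\geq\sigma,\ |\Im(s)-T|\leq1\}.
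\end{align*}
The fractal Weyl bound of Zworski \cite{Zworski} and Guillop\'e--Lin--Zworski \cite{GLZ} states that $N(\sigma,T)=O(T^{1+\delta})$. Jakobson and Naud \cite{JN1} conjectured that $N(\sigma,T)$ stays bounded when $\sigma>\halfdelta$, and Naud \cite{Naud} obtained the following result in that direction.

\begin{thm}[Naud]\label{main}
There is a function $\tau:[\halfdelta,+\infty)\rightarrow[0,+\infty)$ such that, for each $\sigma\geq\halfdelta$,
$$N(\sigma,T)=O\big(T^{1+\tau(\sigma)}\big)\quad\text{as }T\rightarrow+\infty,$$
with $\tau(\halfdelta)=\delta$ and $\tau(\sigma)<\delta$ for $\sigma>\halfdelta$. On some interval $[\halfdelta,\sigma_0]$ with $\sigma_0>\halfdelta$, the function $\tau$ is real-analytic, convex and strictly decreasing, and $\tau'(\halfdelta)<0$.
\end{thm}

\noindent
We will prove it with $\tau(\sigma)=\max\{\frac32\delta-\sigma,0\}$ and $\sigma_0=\delta$, as a consequence of a local estimate.

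\begin{thm}\label{local}
There is $C>0$ such that for all large $T$ and all $\sigma\in[\halfdelta,\delta]$,
$$M(\sigma,T)\leq C\min\big\{T^{\delta},\ T^{2(\delta-\sigma)}(\log T)^2\big\}.$$
\end{thm}

\noindent
The first bound is due to \cite{GLZ}. The second, with $T^\varepsilon$ in place of the logarithms, is due to Dyatlov \cite{Dyatlov}, whose proof is microlocal. Neither is assumed here.

Let us describe the earlier proofs by transfer operators. In \cite{Naud}, the gain comes from averaging over $\Im(s)$ and estimating oscillatory sums. Jakobson and Naud \cite{JN2}, working with congruence subgroups, replaced the average by a pointwise Hilbert--Schmidt estimate. Theirs is the simplest argument we know of, and the closest to ours. It has three technical components: the spaces of \cite{GLZ}, made of holomorphic functions on a shrinking neighbourhood of the limit set, together with the geometry of that neighbourhood; a separation lemma for the branches of the transfer operator; and bounds in terms of topological pressure. Soares \cite{Soares1,Soares2} combines the same spaces and a separation lemma with oscillatory estimates. He and Cunningham \cite{Cunningham} obtain exponents better than Dyatlov's, which we do not recover.

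\bigskip\noindent
Our proof uses none of these three components, and no oscillation. The idea is as follows. Put $h\approx1/T$. Resonances are detected by an operator
$$K=\sum_\alpha w_\alpha P_\alpha$$
on one fixed Bergman space. Here $\alpha$ runs over $O(h^{-\delta})$ words, $P_\alpha$ is composition with a group element $\gamma_\alpha$ which contracts by a factor about $h$, and $w_\alpha=(\gamma_\alpha')^s$. The difficulty is that $w_\alpha$ is exponentially large away from the real axis. But $K$ is a row times a column, so it has the same non-zero eigenvalues as the column times the row, which is the matrix with entries
$$f\longmapsto P_\beta(w_\alpha f).$$
In such an entry, $w_\alpha$ is only evaluated on the image of $\gamma_\beta$, within $O(h)$ of the real axis, where it is $O(h^{\Re(s)})$. There are $O(h^{-2\delta})$ entries, so the squared Hilbert--Schmidt norm of the matrix is $O(h^{2\Re(s)-2\delta})$. This beats $h^{-\delta}$ exactly when $\Re(s)>\halfdelta$, and Jensen's formula turns it into a bound on resonances.

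Several ingredients are borrowed. Transfer operators built from words stopped at a given scale are due to Dyatlov--Zworski \cite{DZ}, following \cite{BD}. The factorization in Lemma \ref{divide} is a version of one in \cite{Soares1}. Counting zeros through Hilbert--Schmidt norms goes back in this subject to \cite{JN2}, and the determinant $\det(I-K^2)$ is used in \cite{Dyatlov,MN}. Exchanging two factors is the classical way to recode a subshift \cite{Williams}, and refined block matrices are used to compute resonances numerically \cite{BPSW}. Our contribution is the observation that this exchange by itself yields the density bound.

The notation and the standard results that we quote are in $\S2$. Three short lemmas on words are proved in $\S3$. In $\S4$ we state the central eigenvalue estimate and deduce both theorems from it. That estimate is proved in $\S5$.

\section{Transfer operators and the zeta function}

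\noindent
After a conjugation, $\Gamma$ is a Schottky group \cite[Chapter 15]{Borthwick}. This means that there are open discs $\D_1,\ldots,\D_{2p}$, centred on $\R$ and with disjoint closures, and generators $\gamma_1,\ldots,\gamma_{2p}\in\mathrm{PSL}_2(\R)$ of $\Gamma$ such that
$$\gamma_{\bar j}=\gamma_j^{-1},\qquad\gamma_j\big(\widehat\C\setminus\overline{\D_{\bar j}}\big)=\D_j,\qquad\text{where }\bar j:=j+p\bmod 2p.$$
Let $\D$ be the union of the discs, and let $H^2$ be the Hilbert space of square-integrable holomorphic functions on $\D$. The letter $C$ denotes positive constants which depend only on these data.

A {\it word} is a finite sequence $\alpha=\alpha_1\cdots\alpha_n$ in $\{1,\ldots,2p\}$ with $\alpha_{k+1}\neq\bar\alpha_k$ for all $k$. The empty word $\emptyset$ is allowed. We write $\alpha\rightarrow\beta$ if the concatenation $\alpha\beta$ is again a word. The prefixes of $\alpha$ include $\emptyset$ and $\alpha$. Set
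$$\gamma_\alpha:=\gamma_{\alpha_1}\circ\cdots\circ\gamma_{\alpha_n},\qquad U_\alpha:=\D\setminus\D_{\bar\alpha_n},\qquad U_\emptyset:=\D.$$
Distinct words give distinct elements of $\Gamma$. If $\alpha\neq\emptyset$, then $\gamma_\alpha$ maps the exterior of $\D_{\bar\alpha_n}$ into $\D_{\alpha_1}$, and its pole $x_\alpha=\gamma_\alpha^{-1}(\infty)$ is a real point of $\D_{\bar\alpha_n}$. Hence, for some real $c_\alpha\neq0$ and all $z\in U_\alpha$,
\begin{equation}\label{moebius}
\gamma_\alpha'(z)=\frac{1}{c_\alpha^2(z-x_\alpha)^2},\qquad C^{-1}\leq|\Re(z)-x_\alpha|\leq|z-x_\alpha|\leq C.
\end{equation}
In particular $\gamma'_\alpha$ omits $(-\infty,0]$ on $U_\alpha$, so $(\gamma_\alpha')^s$ is defined by the principal logarithm. For $s\in\C$ and $f\in H^2$ we put
$$w_\alpha:=(\gamma_\alpha')^s,\qquad P_\alpha f:=f\circ\gamma_\alpha,\qquad L_\alpha f:=w_\alpha\cdot P_\alpha f\qquad\text{on }U_\alpha,$$
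and we extend all three functions by zero to $\D$. Thus $P_\emptyset=L_\emptyset=I$. We have
\begin{equation}\label{compose}
P_\beta P_\alpha=P_{\alpha\beta}\quad\text{and}\quad L_\beta L_\alpha=L_{\alpha\beta}\qquad\text{if }\alpha\rightarrow\beta,
\end{equation}
and both products vanish otherwise. Indeed, $\gamma_\beta(U_\beta)$ lies in $U_\alpha$ in the first case and misses it in the second. The chain rule for the powers holds at real points, and therefore on each disc.

The transfer operator is $\lt_s:=\sum_{j=1}^{2p}L_j$. We quote three standard facts.

\begin{enumerate}[(A)]
\item {\it The zeta function.} The map $s\mapsto\lt_s$ is entire with values in the trace class, and $\det(I-\lt_s)$ is the Selberg zeta function $Z_\Gamma(s)$ \cite[Chapter 15]{Borthwick}. Each non-real resonance is a zero of $Z_\Gamma$ whose order is its multiplicity \cite{PP}.
\item {\it Orbit growth} \cite{Sullivan}. For each $z\in\H$, the number of $\gamma\in\Gamma$ with $d_{\H}(i,\gamma z)\leq R$ is $O(e^{\delta R})$ as $R\rightarrow+\infty$.
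\item {\it Determinants} \cite[Chapters 1 and 3]{Simon}. Let $\lambda_k(A)$ be the non-zero eigenvalues of a compact operator $A$, repeated according to algebraic multiplicity. If $A$ is Hilbert--Schmidt, then $\sum_k|\lambda_k(A)|^2\leq\|A\|_{\HS}^2$. If $A$ is trace class, then $\det(I-A)=\prod_k(1-\lambda_k(A))$. This determinant is multiplicative and depends holomorphically on $A$.
\end{enumerate}

\noindent
Since $L_jf=\lt_s(\mathbf 1_{\D_j}f)$, it follows from (A) and (\ref{compose}) that every $L_\alpha$ with $\alpha\neq\emptyset$ is also an entire family of trace class operators.

\section{Basic estimates on words}

\noindent
We measure a word by $r(\alpha):=\sup_{U_\alpha}|\gamma'_\alpha|$. Then $r(\emptyset)=1$, and the chain rule gives $r(\alpha\beta)\leq r(\alpha)r(\beta)$ when $\alpha\rightarrow\beta$. Let $\alpha^-$ denote $\alpha$ with its last letter removed.

\begin{lem}\label{basic}
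Let $\alpha,\beta$ be non-empty words.
\begin{enumerate}[\rm(i)]
\item We have $|\gamma'_\alpha|\geq C^{-1}r(\alpha)$ on $U_\alpha$, and $r(\alpha^-)\leq Cr(\alpha)$.
\item If $\alpha\rightarrow\beta$ and $\Re(s)\geq0$, then $|P_\beta w_\alpha|\leq r(\alpha)^{\Re(s)}e^{C|\Im(s)|r(\beta)}$ on $\D$.
\item We have $\|P_\alpha\|_{\HS}\leq C$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first bound is read from (\ref{moebius}). With the chain rule it gives $r(\alpha)\geq C^{-1}r(\alpha^-)\min_jr(j)$, which is the second.

(ii) By (\ref{moebius}), $|\arg\gamma_\alpha'(y)|\leq C|\Im(y)|$ for $y\in U_\alpha$. If $y=\gamma_\beta(z)$ with $z\in U_\beta$, then $|\Im(y)|=|\gamma'_\beta(z)|\,|\Im(z)|\leq Cr(\beta)$.

(iii) The set $\gamma_\alpha(U_\alpha)$ lies in $Q:=\bigcup_j\gamma_j(\overline{U_j})$, a fixed compact subset of $\D$. By the mean value property, evaluation at a point $y\in Q$ has norm at most $C$ on $H^2$. In terms of an orthonormal basis $(e_k)$, this says $\sum_k|e_k(y)|^2\leq C^2$. Take $y=\gamma_\alpha(z)$ and integrate over $z\in U_\alpha$.
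\end{proof}

\noindent
For $0<\rho<1$, define two sets of words:
\begin{align*}
\B(\rho)&:=\{\alpha\ :\ r(\beta)>\rho\ \text{for every prefix $\beta$ of $\alpha$}\},\\
\St(\rho)&:=\{\alpha\neq\emptyset\ :\ \alpha^-\in\B(\rho)\ \text{and}\ r(\alpha)\leq\rho\}.
\end{align*}
Every word outside $\B(\rho)$ has exactly one prefix in $\St(\rho)$, namely its shortest prefix with $r\leq\rho$.

\begin{lem}\label{count}
The sets $\B(\rho)$ and $\St(\rho)$ have at most $C\rho^{-\delta}$ elements.
\end{lem}

\begin{proof}
Fix a point $z_j\in\D_j\cap\H$ for each $j$. Given $\alpha\in\B(\rho)$, choose $z_j\in U_\alpha$. The point $y=\gamma_\alpha(z_j)$ lies in the bounded set $\D$, and $\Im(y)=|\gamma_\alpha'(z_j)|\Im(z_j)\geq C^{-1}\rho$ by Lemma \ref{basic}(i). Hence $d_{\H}(i,y)\leq\log(1/\rho)+C$, and (B) bounds $\#\B(\rho)$. Finally, $\#\St(\rho)\leq2p\,\#\B(\rho)$.
\end{proof}

\noindent
We will count resonances by means of
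$$K_{\rho,s}:=\sum_{\alpha\in\St(\rho)}L_\alpha,\qquad F_\rho(s):=\det(I-K_{\rho,s}^2).$$

\begin{lem}\label{divide}
The function $F_\rho$ is the product of $Z_\Gamma$ and an entire function.
\end{lem}

\begin{proof}
Let $G=\sum_{\alpha\in\B(\rho)}L_\alpha$. Appending one letter to the words of $\B(\rho)$ produces each word of $(\B(\rho)\setminus\{\emptyset\})\cup\St(\rho)$ exactly once. By (\ref{compose}), this means that $\lt_sG=G-I+K_{\rho,s}$. Therefore
$$I-K_{\rho,s}^2=(I-\lt_s)\,G\,(I+K_{\rho,s}).$$
Both $G-I$ and $K_{\rho,s}$ are entire and trace class, so we may take determinants.
\end{proof}

\section{Applying Jensen's formula}

\noindent
Both theorems follow from the next estimate, which is proved in $\S5$.

\begin{propo}\label{central}
There is $\rho_0\in(0,1)$ such that the following holds whenever $0<h\leq\rho\leq\rho_0$.
\begin{enumerate}[\rm(i)]
\item If $\Re(s)\geq0$ and $|\Im(s)|\leq h^{-1}$, then
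$$\sum_k|\lambda_k(K_{\rho,s})|^2\leq Ch^{-\delta}\rho^{2\Re(s)-\delta}.$$
\item If $\Re(s)=2$, then $|\lambda_k(K_{\rho,s})|\leq\frac12$ for all $k$.
\end{enumerate}
\end{propo}

\begin{proof}[Proof of Theorem \ref{local}]
Let $T$ be large and set $h=(T+3)^{-1}$. Take $\rho\in[h,\rho_0]$, $\varepsilon\in(0,\delta/4]$ and $t\in[T-1,T+1]$. Consider the closed disc with centre $2+it$ and radius $R=2-\sigma+2\varepsilon\leq2$. On this disc, $\Re(s)\geq\sigma-2\varepsilon\geq0$ and $|\Im(s)|\leq h^{-1}$. Writing $\lambda_k=\lambda_k(K_{\rho,s})$, we have $F_\rho(s)=\prod_k(1-\lambda_k^2)$. So part (i) of the proposition gives, on the whole disc,
$$\log|F_\rho(s)|\leq\sum_k|\lambda_k|^2\leq E:=Ch^{-\delta}\rho^{2\sigma-\delta-4\varepsilon}.$$
At the centre, part (ii) and the inequality $\log(1-x)\geq-2x$ on $[0,\frac12]$ give
$$\log|F_\rho(2+it)|\geq-2E.$$
By Jensen's formula, the number of zeros of $F_\rho$ in the concentric closed disc of radius $R-\varepsilon$ is at most
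$$\frac{3E}{\log\big(R/(R-\varepsilon)\big)}\leq\frac{6E}{\varepsilon}.$$
This smaller disc contains the box $[\sigma,\delta]+i[t-\varepsilon,t+\varepsilon]$. By (A) and Lemma \ref{divide}, the box contains at most $6E/\varepsilon$ resonances. Using $O(1/\varepsilon)$ values of $t$, we obtain
$$M(\sigma,T)\leq C\varepsilon^{-2}h^{-\delta}\rho^{2\sigma-\delta-4\varepsilon}.$$
The choice $\rho=\rho_0$, $\varepsilon=\delta/4$ gives $M(\sigma,T)\leq CT^\delta$. The choice $\rho=h$, $\varepsilon=1/\log T$ gives $M(\sigma,T)\leq CT^{2(\delta-\sigma)}(\log T)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau(\sigma)=\max\{\frac32\delta-\sigma,0\}$. Then $\tau(\halfdelta)=\delta$ and $\tau(\sigma)<\delta$ for $\sigma>\halfdelta$. On $[\halfdelta,\delta]$ the function $\tau$ is affine with slope $-1$, so it has all the other required properties.

For $\sigma>\delta$ there are no resonances to count. For $\halfdelta\leq\sigma\leq\delta$, Theorem \ref{local} shows that $M(\sigma,T)=O(T^{\tau(\sigma)})$. At $\sigma=\halfdelta$ this is its first bound. For $\sigma>\halfdelta$ it follows from the second, because $2(\delta-\sigma)<\frac32\delta-\sigma$. Now sum over integer heights up to $T+1$. Bounded heights contribute only finitely many resonances.
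\end{proof}

\section{Eigenvalue estimates}

\noindent
It remains to prove Proposition \ref{central}. We write $K=K_{\rho,s}$.

\begin{proof}[Proof of part \rm(i)]
Define
$$J:H^2\rightarrow\bigoplus_{\beta\in\St(h)}H^2,\qquad Jf:=(P_\beta f)_{\beta\in\St(h)}.$$
This map is injective. Indeed, since $\B(h)$ is finite, each letter $j$ begins some word $\beta=jj\cdots j$ of $\St(h)$. If $P_\beta f=0$, then $f$ vanishes on an open subset of $\D_j$, hence on $\D_j$.

We look for a block matrix $\widetilde K$ with $JK=\widetilde KJ$. Fix $\beta\in\St(h)$. By (\ref{compose}),
\begin{equation}\label{row}
P_\beta K=\sum_{\alpha\in\St(\rho),\ \alpha\rightarrow\beta}(P_\beta w_\alpha)\cdot P_{\alpha\beta}.
\end{equation}
For each $\alpha$ in this sum, Lemma \ref{basic}(i) gives
$$r(\alpha\beta^-)\leq r(\alpha)r(\beta^-)\leq C\rho h\leq h,$$
provided $\rho_0$ is small. So $\alpha\beta^-$ has a prefix $\omega$ in $\St(h)$, and we can cut the word $\alpha\beta$ at a new place:
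$$\alpha\beta=\omega\eta,\qquad\omega\in\St(h),\quad\eta\neq\emptyset.$$
Since $r(\omega)\leq h\leq\rho$, the word $\alpha$ is the unique prefix of $\omega$ in $\St(\rho)$. Thus different $\alpha$ give different $\omega$. Set
$$\widetilde K_{\beta,\omega}:=(P_\beta w_\alpha)\cdot P_\eta$$
for these $\omega$, and $\widetilde K_{\beta,\omega}:=0$ for all other $\omega\in\St(h)$. As $P_{\alpha\beta}=P_\eta P_\omega$, formula (\ref{row}) now reads $P_\beta K=\sum_\omega\widetilde K_{\beta,\omega}P_\omega$. That is, $JK=\widetilde KJ$.

The matrix $\widetilde K$ has $\#\St(h)$ rows, each with at most $\#\St(\rho)$ non-zero entries. Since $|\Im(s)|\,r(\beta)\leq1$ and $\eta\neq\emptyset$, parts (ii) and (iii) of Lemma \ref{basic} show that every entry has Hilbert--Schmidt norm at most $C\rho^{\Re(s)}$. By Lemma \ref{count},
$$\|\widetilde K\|_{\HS}^2=\sum_{\beta,\omega}\|\widetilde K_{\beta,\omega}\|_{\HS}^2\leq Ch^{-\delta}\rho^{-\delta}\rho^{2\Re(s)}.$$
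Finally, $J$ embeds $\ker(K-\lambda)^m$ in $\ker(\widetilde K-\lambda)^m$ for all $\lambda$ and $m$. So each non-zero eigenvalue of $K$ is an eigenvalue of $\widetilde K$, with at least the same algebraic multiplicity. By (C), $\sum_k|\lambda_k(K)|^2\leq\|\widetilde K\|_{\HS}^2$.
\end{proof}

\begin{proof}[Proof of part \rm(ii)]
Let $Kf=\lambda f$ with $\lambda\neq0$ and $f\neq0$. Then $f$ is bounded, because $Kf$ only involves the values of $f$ on the compact set $Q$ from the proof of Lemma \ref{basic}. Being holomorphic, $f$ does not vanish identically on $\D\cap\R$. So $m:=\sup_{\D\cap\R}|f|$ is finite and positive. The maps $\gamma_\alpha$ preserve the real line, and at real points $|w_\alpha|\leq\rho^2$ for $\alpha\in\St(\rho)$. Hence
$$|\lambda|\,m\leq\#\St(\rho)\,\rho^2m\leq C\rho^{2-\delta}m\leq\tfrac12m,$$
provided $\rho_0$ is small.
\end{proof}

\noindent
When $\rho=h$, we simply have $\omega=\alpha$ and $\eta=\beta$, and $\widetilde K$ is the matrix described in $\S1$. This case alone proves Theorem \ref{main} for every $\sigma>\halfdelta$. Cutting $\alpha\beta$ at a new place serves only to remove the logarithms at the endpoint $\sigma=\halfdelta$.

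\begin{thebibliography}{99}

\bibitem{BPSW} O. Bandtlow, A. Pohl, T. Schick and A. Wei{\ss}e, {\it Numerical resonances for Schottky surfaces via Lagrange--Chebyshev approximation}, arXiv:2002.03334.

\bibitem{Borthwick} D. Borthwick, {\it Spectral theory of infinite-area hyperbolic surfaces}, 2nd ed., Progress in Mathematics 318, Birkh\"auser, 2016.

\bibitem{BD} J. Bourgain and S. Dyatlov, {\it Fourier dimension and spectral gaps for hyperbolic surfaces}, Geom. Funct. Anal. 27 (2017), 744--771.

\bibitem{Cunningham} T. Cunningham, {\it Improved fractal Weyl bounds matching improved spectral gaps for hyperbolic surfaces and open quantum maps}, arXiv:2602.20392.

\bibitem{Dyatlov} S. Dyatlov, {\it Improved fractal Weyl bounds for hyperbolic manifolds}, with an appendix by D. Borthwick, S. Dyatlov and T. Weich, J. Eur. Math. Soc. 21 (2019), 1595--1639.

\bibitem{DZ} S. Dyatlov and M. Zworski, {\it Fractal uncertainty for transfer operators}, Int. Math. Res. Not. (2020), 781--812.

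\bibitem{GLZ} L. Guillop\'e, K. K. Lin and M. Zworski, {\it The Selberg zeta function for convex co-compact Schottky groups}, Comm. Math. Phys. 245 (2004), 149--176.

\bibitem{JN1} D. Jakobson and F. Naud, {\it On the critical line of convex co-compact hyperbolic surfaces}, Geom. Funct. Anal. 22 (2012), 352--368.

\bibitem{JN2} D. Jakobson and F. Naud, {\it Resonances and density bounds for convex co-compact congruence subgroups of $SL_2(\mathbb Z)$}, Israel J. Math. 213 (2016), 443--473.

\bibitem{MN} M. Magee and F. Naud, {\it Explicit spectral gaps for random covers of Riemann surfaces}, Publ. Math. Inst. Hautes \'Etudes Sci. 132 (2020), 137--179.

\bibitem{Naud} F. Naud, {\it Density and localization of resonances for convex co-compact hyperbolic surfaces}, arXiv:1203.4378; published version in Invent. Math. 195 (2014), 723--750.

\bibitem{PP} S. J. Patterson and P. A. Perry, {\it The divisor of Selberg's zeta function for Kleinian groups}, Duke Math. J. 106 (2001), 321--390.

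\bibitem{Simon} B. Simon, {\it Trace ideals and their applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{Soares1} L. Soares, {\it Improved fractal Weyl bounds for convex cocompact hyperbolic surfaces and large resonance-free regions}, arXiv:2301.03023.

\bibitem{Soares2} L. Soares, {\it Resonance counting and spectral gaps for hyperbolic surfaces via Fourier decay}, arXiv:2610.17276.

\bibitem{Sullivan} D. Sullivan, {\it The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. Inst. Hautes \'Etudes Sci. 50 (1979), 171--202.

\bibitem{Williams} R. F. Williams, {\it Classification of subshifts of finite type}, Ann. of Math. 98 (1973), 120--153.

\bibitem{Zworski} M. Zworski, {\it Dimension of the limit set and the density of resonances for convex co-compact hyperbolic surfaces}, Invent. Math. 136 (1999), 353--409.

\end{thebibliography}

\end{document}
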